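# Tight Bounds on Priority Algorithms for Makespan in the Subset Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Priority algorithms model greedy algorithms that choose the order in which they process their input. For makespan minimization on $m$ machines in the subset (restricted assignment) model, the online greedy algorithm has ratio $\log_2 m+O(1)$. In 2002, Regev proved a lower bound of $\Omega(\log m/\log\log m)$ for fixed priority algorithms, leaving open what adaptive priorities can achieve. We settle this problem: the optimal ratio of deterministic priority algorithms, fixed or adaptive, is $\log_2 m-O(\log\log m)$. Thus, choosing the order does not even improve the leading constant. The proof uses gadgets that share their highest priority item, resembling those of Borodin, Boyar, Larsen, and Pankratov, together with a new way of nesting them. We also obtain a nearly exact trade-off for algorithms whose decisions use advice. Finally, we show that no constant ratio is possible even if random bits and $m^{1-\varepsilon}$ advice bits may influence the order.

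## 1 Introduction

Many greedy algorithms owe their performance to the order in which they consider the input. For example, sorting jobs by size improves the ratio of list scheduling on identical machines from $2$ to $4/3$ [10]. Borodin, Nielsen, and Rackoff [6] introduced *priority algorithms* to study how much an ordering can accomplish. Such an algorithm orders all possible input items, receives the first one that is actually present, and makes an irrevocable decision about it. A *fixed* priority algorithm uses one order throughout. An *adaptive* one may reorder after every item.

We consider makespan minimization in the *subset model*, where each job may only run on some of the $m$ machines. Offline, there is a polynomial-time $2$-approximation [13]. Online, the optimal deterministic ratio is $\log_2 m+O(1)$, attained by the greedy algorithm [2]. Regev [17] proved a lower bound of $\Omega(\log m/\log\log m)$ for deterministic fixed priority algorithms. This leaves two questions. Can a fixed order save a factor of $\log\log m$? Can an adaptive order do much better, perhaps achieving a constant ratio? To our knowledge, both have remained open, with no superconstant lower bound known in the adaptive case.

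We answer both questions negatively and then consider stronger models. Below, $b$ is the number of advice bits.

| Order | Decisions | Lower bound on the ratio | Theorem |
|---|---|---|---|
| adaptive, deterministic | deterministic | $\log_2 m-O(\log\log m)$ | 5.1 |
| adaptive, deterministic | advice and random bits | $\ln\frac{m}{b+1}-O(\log\log m)$ | 5.4 |
| adaptive, may use advice and random bits | advice and random bits | $\Omega\big(\log\log\frac{m}{b+1}\big)$ | 6.2 |
| fixed, may use advice and random bits | advice and random bits | $\Omega\Big(\sqrt{\log\frac{m}{b+1}}\Big)$ | 6.3 |

The first bound is tight up to its additive term. So is the second, for unit jobs with optimal makespan $1$. We do not prove matching upper bounds for the last two.

Our gadgets resemble those in the framework of Borodin, Boyar, Larsen, and Pankratov [5] for priority algorithms with advice. They build pairs of gadgets that have the same highest priority item but require different decisions for it. Whatever the order, the algorithm must then guess which gadget it is in. Their gadgets are disjoint and their objectives are additive, which yields constant lower bounds. For makespan, we need many wrong guesses to accumulate on one machine, so later gadgets must reuse the machines of earlier ones. The difficulty is that the algorithm can ask for the items of the later gadgets first. We overcome this by adding a few machines, called *anchors*, to all later jobs. The anchors make those jobs valid first items for every earlier gadget, and they are too few to absorb much load.

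**Related work.** Repeatedly discarding machines so that the load on the survivors grows is the idea behind the online lower bounds of Azar, Naor, and Rom [2]. Shrinking a set of candidate items is the standard form of a priority adversary [6]. The closest relative of our anchors is the bipartite matching adversary of Pena and Borodin [16], which keeps already matched vertices in all later items. Boyar, Larsen, and Pankratov [7] extended the framework of [5] to adaptive priorities. Neither [5] nor [7] proves a result on makespan.

For a uniformly random order, Im, Kumar, Li, Petety, and Purohit [11] proved bounds of $\Omega(\sqrt{\log m})$ and $O(\log m/\log\log m)$. Theorem 6.3 extends their lower bound to every distribution over fixed orders.

**Organization.** Section 2 defines the models, and Section 3 explains why the online lower bounds do not carry over. Section 4 presents the adversary template, which Section 5 applies to deterministic orders. Section 6 treats orders chosen with advice or random bits. We conclude in Section 7.

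## 2 Preliminaries

We write $\log$ for $\log_2$ and $[m]$ for the set of machines.

**Makespan in the Subset Model.** A job has a size and a nonempty set of allowed machines, and it must be assigned to one of them. The *load* of a machine is the total size of its jobs. The *makespan* is the largest load, and $\mathrm{OPT}$ is the smallest possible makespan.

Our hard inputs consist of unit jobs with distinct allowed sets, so we identify a job with its allowed set. If jobs have names, we fix one name for each set. These inputs all have $\mathrm{OPT}=1$, which we certify by *reserving* a different allowed machine for each job. A lower bound on the makespan is therefore a lower bound on the approximation ratio. The proofs work for any common job size, so allowing an additive constant in the ratio changes nothing.

**Priority Algorithms.** In each round, an adaptive priority algorithm chooses a total order on all possible jobs, based on the previous rounds. It receives the first unprocessed input job in that order and assigns it irrevocably. A fixed priority algorithm uses the same order in all rounds. Algorithms know $m$ and have unlimited computational power. For a randomized algorithm, the input is independent of the random bits and we measure the expected makespan.

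**Advice and Width.** An algorithm with advice may read up to $b$ bits written by an oracle that knows the input. In [5], the advice affects the decisions but not the order. The following model, the adaptive backtracking model of Alekhnovich et al. [1], is more general.

**Definition 2.1.** An *algorithm of width $w$* chooses the order in each round as a deterministic function of the jobs received so far. It keeps at most $w$ partial schedules. After receiving a job, it replaces them by at most $w$ schedules, each extending an old one by an assignment of that job. It may use random bits for this step. At the end, it outputs its best schedule.

An algorithm whose order depends only on the jobs received, and whose decisions use $b$ advice bits, can be simulated in width $2^b$ by running all advice strings in parallel. In Section 6, we let advice and random bits affect the order as well.

**Known Results.** We use the following two theorems only for upper bounds.

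**Theorem 2.2 (Azar, Naor, and Rom [2]).** Assigning each job online to a least loaded allowed machine gives makespan at most $(\lceil\log m\rceil+1)\,\mathrm{OPT}$, for arbitrary job sizes.

**Theorem 2.3 (Karp, Vazirani, and Vazirani [12]; see [8]).** For online bipartite matching, on every graph and arrival order, the randomized algorithm Ranking finds a matching whose expected size is at least $1-1/e$ times the maximum.

We also use Hoeffding's inequality: if $X$ is a sum of $g$ independent random variables with values in $[0,k]$, then $\Pr[X>\mathbb E X+t]\le\exp(-2t^2/(gk^2))$.

## 3 Motivation

The usual online lower bounds use nested allowed sets, or allowed sets of size two that form a tree. Both kinds of input are easy for priority algorithms.

**Theorem 3.1.** For unit jobs with $\mathrm{OPT}=1$, there is an optimal fixed priority algorithm if the allowed sets form a chain, and an optimal adaptive priority algorithm if they are the edges of a forest.

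**Proof.** For a chain, give priority to smaller sets. When a job $A$ arrives, all earlier jobs are subsets of $A$. Since $\mathrm{OPT}=1$, there are fewer than $|A|$ of them, so $A$ contains an empty machine.

For a forest, give priority to edges containing a machine that has already appeared in some job. The algorithm then explores one component at a time, growing a subtree. Each edge has an endpoint that has not appeared before, and we assign the edge there. $\square$

In both cases, the algorithm asks for a job before the adversary is ready to present it. A priority adversary must be prepared for any of its future jobs to be requested at any time.

## 4 Adversary Template

### 4.1 Example: One Gadget Pair

Call a machine *fresh* if it is empty and unreserved. Suppose the adversary promises only that every remaining job contains at least two fresh machines and no reserved ones. Let $A$ be the highest priority job of this kind, and let $u,v\in A$ be fresh. There are two ways to continue:

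- Reserve $u$ for $A$, and keep $v$ for later jobs.
- Reserve $v$ for $A$, and keep $u$ for later jobs.

These continuations form a gadget pair in the sense of [5]. They have the same first item $A$, and no assignment of $A$ is right for both. If the adversary chooses after seeing the assignment, the load always lands on a machine that it keeps.

When few fresh machines remain, the adversary would like to repeat the process on the machines of load $1$. A job containing only such machines would break its promise. However, it can set aside two of the last fresh machines and include them in *every* later job. These two were fresh whenever an earlier job was presented, so all later jobs respect the promise. The algorithm may use the two machines, but it can place only a few jobs there if it wants a small makespan.

### 4.2 General Template

Fix integers $r\ge2$ and $d\ge r$. A *state* is a triple $(Z,V,U)$ of sets of machines with $Z\cap V=\emptyset$ and $U\subseteq V$. We call the machines in $Z$ *anchors*, those in $V$ *live*, and those in $U$ *fresh*. From now on, fresh machines need not be empty. The *candidates* of the state are
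$$
\mathcal C(Z,V,U)=\{A:\ Z\subseteq A\subseteq Z\cup V,\ \ |A\cap U|\ge r,\ \ |A|\le d\}.
$$
The adversary starts in the state $(\emptyset,[m],[m])$ and has three moves.

- *Present.* Among the candidates not yet presented, give the algorithm the first one in its current order.
- *Shrink.* Move to $(Z,V',U')$, where $V'\subseteq V$ and $U'\subseteq U\cap V'$.
- *Anchor.* Choose $R\subseteq U$ with $|R|=r$, and move to $(Z\cup R,V',U')$, where $U'\subseteq V'\subseteq V\setminus R$.

Only the anchor move can make a machine fresh again.

**Lemma 4.1.** Suppose the order in each round is a deterministic function of the jobs received so far. If the adversary presents $A_1,\dots,A_n$, then on the input $\{A_1,\dots,A_n\}$ the algorithm receives the jobs in exactly this order.

**Proof.** No move adds a candidate. This is clear for present and shrink moves. After an anchor move, every candidate $A$ satisfies $Z\cup R\subseteq A\subseteq Z\cup R\cup V'\subseteq Z\cup V$. Since $R\subseteq A\cap U$, it was also a candidate before the move.

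Suppose inductively that the algorithm has received $A_1,\dots,A_{t-1}$. Its order is then the one the adversary used to choose $A_t$. All of $A_t,\dots,A_n$ were unpresented candidates at that time, and $A_t$ was the first such candidate. Hence it arrives next. $\square$

## 5 Deterministic Orders

### 5.1 Priority Algorithms without Advice

We now prove the main result. Let $m_k=(k^2+6)2^{k-1}$.

**Theorem 5.1.** For any $k\ge1$ and $m\ge m_k$, no deterministic adaptive priority algorithm achieves makespan less than $k$ on all inputs with $\mathrm{OPT}=1$. This holds even for unit jobs with at most $2k$ allowed machines each.

**Proof.** We use the template with $r=2$ and $d=2k$. The adversary stops as soon as some machine has load $k$. It works in phases $i=0,\dots,k-1$. During phase $i$, every live machine has load at least $i$, and the fresh machines are the live machines of load exactly $i$. Phase $i$ has two steps.

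1. While $|U|\ge4$, present a job $A$, and let $a$ be the machine to which the algorithm assigns it. Choose $u\in(A\cap U)\setminus\{a\}$, reserve $u$ for $A$, and remove $u$ from $V$ and $U$. If $a$ was fresh, remove it from $U$.
2. Remove the at most three remaining fresh machines from $V$. If a job was presented in this phase, two of them become anchors.

We first check that this follows the template. Each iteration of Step 1 is a present move followed by a shrink move. It decreases $|U|$ by at most two, so at least two fresh machines remain when anchors are needed. All changes between the end of Step 1 in a phase with jobs and the start of the next phase with jobs amount to a single anchor move.

A job is always available in Step 1. The set $Z$ together with two fresh machines is a candidate, since $|Z|\le 2i\le 2k-2$. It has not been presented, since every presented job contains its reserved machine, which is outside $Z\cup V$. Thus, Lemma 4.1 applies. The reserved machines are distinct, so $\mathrm{OPT}=1$.

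Suppose that no load ever reaches $k$. Writing $\ell(v)$ for the load of machine $v$, consider
$$
\Phi=\sum_{v\in V}2^{\ell(v)}.
$$
Initially $\Phi=m$. After phase $k-1$, any live machine would have load at least $k$, so $V$ is empty and $\Phi=0$. We bound the total decrease by considering three kinds of events in phase $i$.

- *A job is assigned to a live machine $a$.* This adds $2^{\ell(a)}\ge2^i$ to $\Phi$, and removing $u$ subtracts $2^i$. Thus, $\Phi$ does not decrease.
- *A job is assigned to an anchor.* Then $\Phi$ decreases by $2^i\le2^{k-1}$. An anchor created in phase $j$ already has load $j$, so it receives at most $k-1-j$ further jobs. Over all phases, this event occurs at most $2\sum_{j=0}^{k-1}(k-1-j)=k(k-1)$ times.
- *Step 2 is executed.* Then $\Phi$ decreases by at most $3\cdot2^i$.

It follows that
$$
m\le k(k-1)2^{k-1}+3(2^k-1)<m_k,
$$
a contradiction. $\square$

**Corollary 5.2.** For makespan in the subset model with $m\ge8$, the optimal ratio of deterministic priority algorithms, fixed or adaptive, is between $\lfloor\log m-2\log\log m\rfloor$ and $\lceil\log m\rceil+1$.

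**Proof.** The upper bound is Theorem 2.2. For the lower bound, let $k=\lfloor\log m-2\log\log m\rfloor$. We may assume $k\ge1$. Then $2^{k-1}\le m/(2\log^2m)$ and $k^2+6\le2\log^2m$, so $m\ge m_k$. $\square$

### 5.2 Advice and Width

We start with an upper bound that needs no control over the order. It combines the layered use of Ranking from [2] with the derandomization method of [4].

**Theorem 5.3.** For unit jobs with $\mathrm{OPT}=1$ and any integer $k\ge0$, there is a deterministic online algorithm that reads $O((1+me^{-k})\log m)$ advice bits and has makespan at most $k+1$.

**Proof.** Run $k$ independent copies of Ranking, each of which may use every machine once. Offer each job to the copies in turn until one matches it. The jobs reaching a copy depend only on the earlier copies, and they can all be matched because $\mathrm{OPT}=1$. There are at most $m$ jobs, so by Theorem 2.3 the expected number rejected by all copies is at most $me^{-k}$. With probability at least $1/2$, at most $2me^{-k}$ are rejected.

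There are at most $2^{m^2}$ sequences of at most $m$ allowed sets. By a union bound, some list of $m^2+1$ outcomes of the random choices contains, for every sequence with $\mathrm{OPT}=1$, an outcome with at most $2me^{-k}$ rejections. The advice names such an outcome. For each rejected job, it also names that job's machine in a fixed optimal schedule. The rejected jobs add at most $1$ to any load. $\square$

Next, we show that adaptive priorities cannot substantially improve this trade-off. The adversary can no longer react to a single decision, so it chooses among the gadgets at random. These choices play the role of the hidden string in string guessing [3, 5].

**Theorem 5.4.** Let $k\ge6$ and $\lambda=1+\log w$, and suppose $m\ge3k^6e^{k+6}\lambda$. For every algorithm of width $w$, there is an input of unit jobs with $\mathrm{OPT}=1$ on which its expected makespan is at least $k$. This holds even if the algorithm knows the number of jobs.

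**Proof.** We use the template with $r=k$ and $d=m$, for $P=k(k+4)$ phases. At the start of each phase, all live machines are fresh. A phase has two steps.

1. While $|U|\ge2k$, present a job $A$. Choose a *group* of $k$ machines in $A\cap U$ by a fixed rule, and remove them from $U$.
2. From each group of this phase, independently choose a uniformly random machine, and reserve it for the job that created the group. Make an anchor move, using $k$ of the remaining fresh machines as the new anchors. The new live and fresh machines are the unreserved members of the groups.

In Step 1, the set $Z$ together with $k$ fresh machines is a candidate. It has not been presented, because every presented job contains a machine that is neither fresh nor an anchor. Thus, Lemma 4.1 applies. The reserved machines are distinct, so $\mathrm{OPT}=1$. The resulting distribution over inputs depends only on the algorithm's ordering rule.

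*Sizes.* Let $s_i$ be the number of live machines at the start of phase $i$, so $s_1=m$. The phase has $g_i=\lfloor s_i/k\rfloor-1$ jobs, and
$$
s_{i+1}=(k-1)g_i\ge(1-1/k)s_i-2k.
$$
In particular, the total number of jobs is determined in advance. Since $(1-1/k)^P\ge e^{-P/(k-1)}\ge e^{-k-6}$, for all $i\le P$ we get
$$
s_{i+1}\ge m(1-1/k)^i-2k^2\ge 2k^6\lambda,
\qquad\text{and hence}\qquad
g_i\ge2k^5\lambda\ge k^3(P+1).
$$

*One phase.* Fix the algorithm's random bits and the adversary's choices before phase $i$, and write $g=g_i$. This determines the jobs and groups of phase $i$, as well as the schedules held at the end of Step 1. Consider one such schedule whose loads are all at most $k$. Let $\mu$ be its average load on the live machines at the start of the phase, counting only jobs from earlier phases. Let $T$ be its total load on the $kg$ machines in the groups at the end of Step 1.

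Every job of the phase is assigned to a live machine or an anchor. At most $k(P+1)$ of these machines lie outside the groups, namely the $k(i-1)$ anchors and fewer than $2k$ remaining fresh machines. Each has load at most $k$. Since $s_i\ge kg$,
$$
T\ge kg\mu+g-k^2(P+1).
$$
Let $X$ be the total load on the machines reserved in Step 2. It is a sum of $g$ independent variables in $[0,k]$ and has mean $T/k$. Call the schedule *lucky* if $X>T/k+(k-1)g/k^2$. By Hoeffding's inequality, this has probability at most
$$
\exp\big(-2(k-1)^2g/k^6\big)\le\exp(-g/k^4)\le e^{-2k\lambda}.
$$
If the schedule is not lucky, its average load on the new live machines is
$$
\frac{T-X}{(k-1)g}\ \ge\ \frac{T}{kg}-\frac1{k^2}\ \ge\ \mu+\frac1k-\frac{k(P+1)}{g}-\frac1{k^2}\ \ge\ \mu+\frac1k-\frac2{k^2}.
$$

*All phases.* The probability that there is a lucky schedule in any phase is at most
$$
Pw\,e^{-2k\lambda}\le Pe^{-2k}\le\frac1{k+1}.
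$$
Suppose there is none, and that some final schedule has makespan at most $k$. The schedules it extends also have all loads at most $k$, so the bound above applies in every phase. The final average load on the live machines is then at least
$$
P\Big(\frac1k-\frac2{k^2}\Big)=k+2-\frac8k>k,
$$
which is impossible.

Hence the makespan is at least $k+1$ with probability at least $k/(k+1)$. Averaging over the algorithm's random bits, some fixed input gives expected makespan at least $k$. $\square$

**Corollary 5.5.** Consider unit jobs with $\mathrm{OPT}=1$ and adaptive priority algorithms whose order depends only on the jobs received. For a suitable constant $c$ and $c\log m\le b\le m$, the best makespan achievable with $b$ advice bits is
$$
\ln(m/b)\pm O(\log\log m).
$$
The lower bound $\ln\frac{m}{b+1}-O(\log\log m)$ holds for all $b\ge0$, even with randomized decisions.

**Proof.** Apply Theorem 5.3 with $k=\ln(m/b)+\ln\ln m+O(1)$. Apply Theorem 5.4 with $w=2^b$ and $k=\ln\frac{m}{b+1}-6\ln\ln m-O(1)$; if this value is below $6$, the lower bound is trivial. $\square$

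**Remark 5.6.** Theorem 5.4 needs the order to be independent of the random bits. A uniformly random order can be implemented with random priorities, and it permits ratio $O(\log m/\log\log m)$ when the number of jobs is known [11].

## 6 Orders Chosen with Advice or Random Bits

We now let advice and random bits influence everything. As in [5], we overwhelm the advice with many disjoint gadgets. Here, one failure is enough to make the makespan large.

### 6.1 Independent Gadgets

It is convenient to view a deterministic priority algorithm as asking questions of the form "is the job $A$ in the input?". Each set is asked about once, and a job must be assigned immediately when the answer is yes.

A priority algorithm gives such a strategy by scanning the unasked sets in its current order until the first yes. Conversely, such a strategy gives a priority algorithm by ordering the unasked sets as they would be asked if all answers were no. Fixed priority algorithms correspond to strategies with a predetermined sequence of questions.

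The following lemma adapts a standard direct product argument for decision trees [9, 15]. Mikkelsen [14] used direct product theorems in a similar role for online algorithms with advice.

**Lemma 6.1.** Let $\mathcal D$ be a distribution over inputs on which every deterministic adaptive priority algorithm has makespan less than $k$ with probability at most $p$. Take the union of $q$ independent samples from $\mathcal D$, on disjoint blocks of machines. Then every randomized adaptive priority algorithm with $b$ advice bits has makespan less than $k$ with probability at most $2^bp^q$. The same holds with "fixed" in place of "adaptive" throughout.

**Proof.** First consider a deterministic algorithm without advice. We may ignore questions about sets that do not lie within a block. At any time, let $v_c$ be the largest probability with which a strategy for block $c$ alone can finish that block with all loads below $k$, given the answers and assignments so far in that block. In the fixed case, we maximize only over strategies that follow the algorithm's order restricted to the block. Initially, $v_c\le p$.

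A given history occurs exactly when each block is consistent with the answers concerning that block. Conditioned on the history, the blocks therefore remain independent, each conditioned only on its own answers. A question about block $c$, with the ensuing assignment, changes only $v_c$. By the maximality in its definition, $v_c$ does not increase in expectation. Thus, $\prod_cv_c$ is a supermartingale. It starts at no more than $p^q$ and ends as the indicator that all loads are below $k$.

For a general algorithm, fix the random bits and take a union bound over the $2^b$ advice strings. $\square$

### 6.2 Adaptive Priorities

**Theorem 6.2.** There is a constant $c$ such that, for $k\ge1$ and $m\ge(b+1)2^{ck^42^k}$, no randomized adaptive priority algorithm with $b$ advice bits achieves a ratio smaller than $k-1$.

**Proof.** Let $\mathcal I$ be the set of inputs on $m_k$ machines that have $\mathrm{OPT}=1$ and consist of distinct unit jobs with at most $2k$ allowed machines each. Such an input can be described by naming, for each machine, the job it is reserved for, if any. Hence
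$$
|\mathcal I|\le(m_k+1)^{2km_k}=2^{O(k^42^k)}.
$$
By Theorem 5.1, every deterministic adaptive priority algorithm has makespan at least $k$ on some member of $\mathcal I$. Apply Lemma 6.1 to the uniform distribution on $\mathcal I$, with $p=1-1/|\mathcal I|$ and $q=(b+k)|\mathcal I|$. For a suitable $c$, the $qm_k$ machines needed are available.

The makespan is below $k$ with probability at most $2^be^{-(b+k)}\le e^{-k}$. Its expectation is therefore at least $k(1-e^{-k})\ge k-1$. $\square$

In particular, for any fixed $\varepsilon>0$, the ratio with $m^{1-\varepsilon}$ advice bits is at least $(1-o(1))\log\log m$. This remains true if the number of jobs is known, since that number can be included in the advice.

### 6.3 Fixed Priorities

For fixed priorities, we get a stronger bound from a gadget whose symmetry hides the right decision under every order. We use the tree of Im et al. [11], in which the number of children of each type decreases geometrically. Their analysis relies on the order being uniformly random. We remove this assumption by replacing each child with a *hub* that has many isomorphic branches.

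**Theorem 6.3.** There is a constant $c$ such that, for $k\ge1$ and $m\ge(b+1)2^{ck^2}$, no randomized fixed priority algorithm with $b$ advice bits achieves a ratio smaller than $k-1$. This holds even if the advice and random bits choose the order, and every job has two allowed machines.

**Proof.** Let $N=4k\cdot8^{2k}$, and let $D_i=8^{2k-1-i}$ for $0\le i<2k$. Define rooted trees $T_0,\dots,T_{2k}$ as follows. The tree $T_0$ is a single vertex. For each $i<j$, the root of $T_j$ has $D_i$ children called *hubs of type $i$*. The children of each such hub are the roots of $N$ copies of $T_i$.

Let $T=T_{2k}$ and let $\rho$ be its root. A root has fewer than $8^{2k}$ hubs, so $|T_j|\le3\cdot8^{2k}N|T_{j-1}|$ and $|T|=2^{O(k^2)}$. Label the vertices of $T$ with the machines of a block by a uniformly random bijection, and let the edges be the jobs. Reserving for each edge its endpoint farther from $\rho$ shows that $\mathrm{OPT}=1$.

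Fix a deterministic fixed priority algorithm. We show that its makespan is below $k$ with probability at most $1/2$.

Let $e_i$ be the first edge, in the algorithm's order, from $\rho$ to a hub of type at least $i$. Call $i$ *good* if this hub has type exactly $i$. The labels of the hubs are exchangeable, so $i$ fails to be good with probability
$$
\frac{\sum_{j>i}D_j}{\sum_{j\ge i}D_j}\le\frac18.
$$
By Markov's inequality, with probability at least $3/4$, at least $k$ of the $2k$ indices are good. Their edges $e_i$ are distinct. In that case, a makespan below $k$ requires one of these edges to be assigned to its hub.

Fix a hub $h$ of $\rho$, of type $i$. Let $E_h$ be the event that $e_i=\{\rho,h\}$, that this edge is assigned to $h$, and that the makespan is below $k$. Form the forest $T^h$ by deleting the edges from $\rho$ to all *other* hubs of type at least $i$. In this forest, $h$ is adjacent to the roots of $N+1$ copies of $T_i$, and $\rho$ is one of these roots.

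Run the algorithm on $T^h$ with the same labeling. Consider the first $k$ edges it assigns to $h$, or all of them if there are fewer, and let $Y$ be the set of labels of their other endpoints. Permuting the $N+1$ branches at $h$ preserves the uniform distribution of the labeling. It changes neither the labeled input nor the label of $h$, so it does not change $Y$. Hence the label of $\rho$ lies in $Y$ with probability at most $k/(N+1)$.

If $E_h$ occurs, all deleted edges come after $\{\rho,h\}$ in the order. The runs on $T$ and $T^h$ then agree up to and including this edge, which is among the first $k$ assigned to $h$. Thus, the label of $\rho$ lies in $Y$, and $\Pr[E_h]\le k/(N+1)$.

Summing over the hubs of $\rho$, the makespan is below $k$ with probability at most
$$
\frac14+\frac{8^{2k}k}{N+1}\le\frac12.
$$
Now apply Lemma 6.1 with $p=1/2$ and $q=b+k$. For a suitable $c$, the $q|T|$ machines needed are available. The expected makespan is at least $k(1-2^{-k})\ge k-1$. $\square$

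## 7 Concluding Remarks

For makespan in the subset model, deterministic priority algorithms improve on the online greedy ratio by at most an additive $O(\log\log m)$. Anchors are what allow gadgets with a common first item to be nested, so that their losses accumulate on one machine. Several questions remain:

- What is the optimal ratio of randomized adaptive priority algorithms? Is the $\log\log m$ bound of Theorem 6.2 attainable?
- Theorem 5.1 uses jobs with $O(\log m)$ allowed machines. Can a deterministic adaptive priority algorithm achieve a constant ratio when every job has only two?
- Does the capacity of the anchors reflect a real advantage for the algorithm, or can the additive gap in Corollary 5.2 be reduced to a constant?
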